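\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{\it Remark}
\newtheorem{example}[thm]{\it Example}
\numberwithin{equation}{section}

\def\pf{\noindent{\it Proof.} \ }
\def\qed{\hfill $\square$}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\bs{\boldsymbol}
\def\ol{\overline}
\def\ul{\underline}

\title{Universal character and $q$-Painlev\'e equations\\
of types $E_7^{(1)}$ and $E_8^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We derive the $q$-Painlev\'e equations of types $E_7^{(1)}$ and $E_8^{(1)}$,
with all their generic solutions, as similarity reductions of the lattice
$q$-UC hierarchy. This answers a question of Tsuda.
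The proof rests on a correspondence between periodic similarity solutions
and linear $q$-difference systems of arbitrary size and multiplicities.
For $E_7^{(1)}$ we obtain algebraic solutions given by the universal
characters of all pairs of $4$-cores.
We also prove, for every $N\geq3$, that the special polynomials attached to
pairs of $N$-cores have nonnegative integer coefficients,
as Tsuda observed in examples for $N=3$.
\end{abstract}

\section{Introduction}

The purpose of this article is to locate the two most general
$q$-Painlev\'e equations of Sakai's list \cite{s} inside the integrable
hierarchy of the universal character.

Koike's universal character $S_{[\lambda,\mu]}$ \cite{k} extends the Schur
polynomial from one partition to two. T.~Tsuda \cite{t1} found a system of
bilinear $q$-difference equations for it, the {\it lattice $q$-UC hierarchy}.
By imposing periodicity and homogeneity, he reduced this system to the
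$q$-Painlev\'e equations of types $A_{2g+1}^{(1)}$, $D_5^{(1)}$ and $E_6^{(1)}$.
He asked whether the types $E_7^{(1)}$ and $E_8^{(1)}$ are also reductions of
some hierarchy \cite[Remark~1.3\,(iii)]{t1}.
We show that the same hierarchy suffices.

\begin{thm}\label{thm:main}
{\rm(i)} The $(4,4)$-periodic similarity reduction of the lattice $q$-UC
hierarchy in four variables, restricted to $t_1^4=t_2^4$ and $t_3^4=t_4^4$,
yields the $q$-Painlev\'e equation of type $E_7^{(1)}$.

{\rm(ii)} The $(3,3)$-periodic similarity reduction in nine variables,
restricted to the invariant locus {\rm(\ref{eq:locus})},
yields the $q$-Painlev\'e equation of type $E_8^{(1)}$.

In both cases every generic solution of the $q$-Painlev\'e equation is obtained.
\end{thm}

The precise statements are Theorems~\ref{thm:e7} and \ref{thm:e8}.
They add the last two columns to the following table.

\begin{center}
\begin{tabular}{ccccc}
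\hline
Type & $D_5^{(1)}$ & $E_6^{(1)}$ & $E_7^{(1)}$ & $E_8^{(1)}$\\
\hline
Periods & $(2,2)$ & $(3,3)$ & $(4,4)$ & $(3,3)$\\
Number of variables & $4$ & $3$ & $4$ & $9$\\
Universal characters & $2$-cores & $3$-cores & $4$-cores & --\\
\hline
\end{tabular}
\end{center}

Both come from a general result, Theorem~\ref{thm:corr}. It identifies the
$N\times N$ linear $q$-difference systems behind the $(N,N)$-periodic
reduction, multiple singular points included, and reconstructs the
$\tau$-functions from the linear system.

In case (i) only the independent variables are specialized, and no further
equation is imposed on the unknowns. The universal characters therefore
survive the reduction.

\begin{cor}
Each pair of $4$-core partitions gives an algebraic solution of the
$q$-Painlev\'e equation of type $E_7^{(1)}$, written in terms of universal
characters.
\end{cor}

The universal characters do not lie on the locus in (ii), and we claim no
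such solutions for $E_8^{(1)}$.

Our last result concerns the polynomials occurring in these solutions.
Let $P_{[\lambda,\mu]}(t_1,\ldots,t_N;q)$ be the universal character in $N$
variables of the hierarchy, normalized by hook lengths as in (\ref{eq:P}).
For $N=3$, positivity of its coefficients was stated without proof in
\cite[Section~6]{t1}, with a table of examples.

\begin{thm}\label{thm:pos}
If $N\geq3$ and $\lambda,\mu$ are $N$-cores, then
$P_{[\lambda,\mu]}(t_1,\ldots,t_N;q)$ is a Laurent polynomial in
$t_1,\ldots,t_N,q$ with nonnegative integer coefficients.
\end{thm}

\begin{remark}\rm
(i) The operators $B_i$ of Section~\ref{sect:lin} are those of
\cite{kny2,t2}. Park \cite{p} used products of such matrices for $E_6^{(1)}$.
Casorati determinants are a standard source of solutions of the discrete KP
equation \cite{ohti}.
\\
(ii) The two equations have other realizations. Yamada \cite{y} gave scalar
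Lax pairs of second order, and our use of contiguity relations follows the
spirit of that approach. Ormerod and Rains \cite{or} found both equations
among discrete Garnier systems of rank two. They also derived the
$q$-Garnier system from the lattice Schwarzian KdV equation; for its
specialization to $E_7^{(1)}$ see \cite{na}. Bershtein {\it et al.}\
\cite{bgms} obtained both equations from Hamiltonian reductions of cluster
integrable systems.
\\
(iii) Our $4\times4$ system is a $q$-analogue of the Fuchsian system used by
Boalch \cite{b} for the additive equation of type $E_7^{(1)}$.
Our $3\times3$ system is the one whose $E_8^{(1)}$-symmetry was studied by
Nobukawa \cite{no}, who left open its use as a Lax form.
\\
(iv) Fixed points of folding transformations are known to give algebraic
solutions \cite{bs}. What we add is the determinant formula for all pairs of
cores.
\end{remark}

Section~\ref{sect:uc} recalls the hierarchy, and Section~\ref{sect:lin}
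relates it to linear systems. Sections~\ref{sect:e7} and \ref{sect:e8} carry
out the two reductions. The algebraic solutions are constructed in
Section~\ref{sect:alg}, and Theorem~\ref{thm:pos} is proved in
Section~\ref{sect:ver}.
\\

\noindent
{\it Note.} \
Unless stated otherwise, $q\in{\mathbb C}^\times$ is not a root of unity.
{\it Generic} means outside a countable union of proper algebraic subsets.
For a solution of a $q$-Painlev\'e equation, this refers to $q$, the
parameters and the initial values together. We use the standard fact that
under a dominant rational map of irreducible complex varieties, a generic
point has a preimage outside any given countable union of proper algebraic
subsets. The $q$-Painlev\'e equations are read with denominators cleared.

\section{Universal characters and lattice $q$-UC hierarchy}
\label{sect:uc}

\subsection{Universal characters}

Take variables $t_1,\ldots,t_L$. Let $T_i$ be the shift $t_i\mapsto qt_i$,
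and put $T_{ij}=T_iT_j$ and $T=T_1\cdots T_L$. Set
\[
x_n=\frac{\sum_i t_i^n}{n(1-q^n)},\qquad
y_n=\frac{\sum_i t_i^{-n}}{n(1-q^{-n})},
\]
and define $h_n,H_n$ by $\sum h_nk^n=\exp\sum_{n\geq1}x_nk^n$ and
$\sum H_nk^n=\exp\sum_{n\geq1}y_nk^n$. Then
\begin{equation}\label{eq:h}
T_i(h_n)=h_n-t_ih_{n-1},\qquad T_i(H_n)=H_n-t_i^{-1}H_{n-1}.
\end{equation}
For integer sequences $\lambda,\mu$ of lengths $l,l'$, the universal
character $S_{[\lambda,\mu]}(\bs x,\bs y)$ becomes
\begin{equation}\label{eq:uc}
s_{[\lambda,\mu]}(\bs t)=\det\left(\begin{array}{ll}
H_{\mu_{l'-i+1}+i-j},&1\leq i\leq l'\\
h_{\lambda_{i-l'}-i+j},&l'<i\leq l+l'
\end{array}\right)_{1\leq i,j\leq l+l'}.
\end{equation}
It is symmetric in $\bs t$ and homogeneous of degree $|\lambda|-|\mu|$.
Inverting $q$ and all $t_i$ interchanges $\lambda$ and $\mu$.
For partitions $\lambda,\mu$ we put
\begin{equation}\label{eq:P}
P_{[\lambda,\mu]}(\bs t;q)=
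\prod_{c\in\lambda}(1-q^{h(c)})\prod_{c\in\mu}(1-q^{-h(c)})\,
s_{[\lambda,\mu]}(\bs t),
\end{equation}
where $h(c)$ is the hook length of the cell $c$.

Koike's formula \cite{k} reads
$S_{[\lambda,\mu]}=\sum_\nu(-1)^{|\nu|}S_{\lambda/\nu}(\bs x)S_{\mu/\nu'}(\bs y)$.
So the only term of $S_{[\lambda,\mu]}$ with at least $|\lambda|+|\mu|$
factors is $x_1^{|\lambda|}y_1^{|\mu|}$ divided by the product of all hook
lengths. Each $x_n$ and $y_n$ has a simple pole at $q=1$, hence
\begin{equation}\label{eq:limit}
P_{[\lambda,\mu]}(\bs t;1)=
\Bigl(\sum t_i\Bigr)^{|\lambda|}\Bigl(\sum t_i^{-1}\Bigr)^{|\mu|}.
\end{equation}

\subsection{Lattice $q$-UC hierarchy and similarity solutions}

The lattice $q$-UC hierarchy \cite{t1}, with index sets $I=\{1,\ldots,L\}$
and $J=\emptyset$, is the system
\begin{equation}\label{eq:luc}
t_iT_i(\sigma_{m,n+1})T_j(\sigma_{m+1,n})
-t_jT_j(\sigma_{m,n+1})T_i(\sigma_{m+1,n})
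=(t_i-t_j)T_{ij}(\sigma_{m,n})\sigma_{m+1,n+1}.
\end{equation}

\begin{prop}[{\cite[Section~2.2]{t1}}]\label{prop:uc}
For all integers $k,k'$, equation {\rm(\ref{eq:luc})} holds when
$\sigma_{m,n}$, $\sigma_{m+1,n}$, $\sigma_{m,n+1}$, $\sigma_{m+1,n+1}$ are
$s_{[\lambda,\mu]}$, $s_{[(k,\lambda),\mu]}$, $s_{[\lambda,(k',\mu)]}$,
$s_{[(k,\lambda),(k',\mu)]}$, respectively.
\end{prop}

Let $N\geq2$, $L=\nu N$ with $\nu\in\Z_{>0}$, and $Q=q^N$.
The $(N,N)$-periodic similarity reduction is
\begin{equation}\label{eq:red}
\sigma_{m+N,n}=\sigma_{m,n+N}=\sigma_{m,n},\qquad
T(\sigma_{m,n})=q^{d_{m,n}}\sigma_{m,n},
\end{equation}
where $d_{m,n}+d_{m+1,n+1}=d_{m+1,n}+d_{m,n+1}$. We may write
$q^{d_{m,n}}=\alpha_m\beta_{-n}$ with $N$-periodic nonzero constants
$\alpha_m,\beta_m$.

These equations connect only the points of one orbit
$t_i=q^{v_i}t_i^\circ$ $(v\in\Z^L)$. We fix an orbit with
$t_i^\circ/t_j^\circ\notin q^\Z$ for $i\neq j$, and regard the unknowns as
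functions of $v$. On it, (\ref{eq:red}) is the form taken by the condition
$\sigma_{m,n}(c\bs t)=c^{d_{m,n}}\sigma_{m,n}(\bs t)$ of \cite{t1};
{\it cf.}\ \cite{t2}. Write $|v|=\sum v_i$ and $\bs1=(1,\ldots,1)$, and let
$e_i$ be the unit vectors.

The residue of $m+n+|v|$ modulo $N$ splits (\ref{eq:luc}) and (\ref{eq:red})
into $N$ independent systems, which differ by a relabelling of $n$.
As in \cite{t1}, we work with one of them. For
$\rho_m(v)=\sigma_{m,-m-|v|}(v)$ it reads
\begin{gather}
t_iT_i(\rho_m)T_j(\rho_{m+1})-t_jT_j(\rho_m)T_i(\rho_{m+1})
=(t_i-t_j)T_{ij}(\rho_m)\rho_{m+1},\label{eq:bil}\\
\rho_{m+N}=\rho_m,\qquad T(\rho_m)=\alpha_m\beta_{m+|v|}\rho_m.\label{eq:sim}
\end{gather}

\begin{dfn}\rm
A solution of (\ref{eq:bil}) and (\ref{eq:sim}) is a {\it similarity solution}
of period $N$. It is {\it regular} if no $\rho_m(v)$ is zero.
The solution $\rho_m=1$, with $\alpha_m=\beta_m=1$, is the {\it vacuum}.
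\end{dfn}

\section{Linear $q$-difference systems and $\tau$-functions}
\label{sect:lin}

Let $\rho$ be a regular similarity solution. Put $a_i=(-t_i)^N$ and
$\gamma_m=\beta_m/\beta_{m+1}$. On sequences $\psi=(\psi_m)_{m\in\Z}$ define
\[
(\Lambda\psi)_m=\psi_{m+1},\quad
(B_i\psi)_m=u_{i,m}\psi_m+t_i\psi_{m+1},\quad
(K\psi)_m=q^m\gamma_{m+|v|}\psi_m,
\]
where $u_{i,m}=T_i(\rho_{m+1})\rho_m/(T_i(\rho_m)\rho_{m+1})$.

\begin{lemma}\label{lemma:lax}
We have $T_j(B_i)B_j=T_i(B_j)B_i$ and $T_i(K)T(B_i)=B_iK$.
For $i\neq j$, the operator $B_i$ maps $\ker B_j$ isomorphically onto
$\ker T_i(B_j)$.
\end{lemma}

\pf
Equation (\ref{eq:bil}) for $m$ and for $m-1$ gives
\begin{equation}\label{eq:u}
t_ju_{i,m}-t_iu_{j,m}
=(t_j-t_i)\frac{\rho_mT_{ij}(\rho_m)}{T_i(\rho_m)T_j(\rho_m)}
=t_jT_j(u_{i,m-1})-t_iT_i(u_{j,m-1}).
\end{equation}
This matches the coefficients of $\Lambda$ in the first identity; those of
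$\Lambda^0$ and $\Lambda^2$ agree by definition. The second identity follows
from $T(u_{i,m})=u_{i,m}\gamma_{m+|v|}/\gamma_{m+|v|+1}$.
If $0\neq\psi\in\ker B_j$, then
$(B_i\psi)_m=(t_ju_{i,m}-t_iu_{j,m})\psi_m/t_j$, which is nonzero by
(\ref{eq:u}). The first identity puts $B_i\psi$ in $\ker T_i(B_j)$, and both
kernels are lines.
\qed
\\

For $S\subset I$, let $B_S$ be the product of the operators $B_i$ along a
shortest path from $v$ to $v+\sum_{i\in S}e_i$. By the lemma it is
independent of the path, and $\A=KB_I$ satisfies $T_i(\A)B_i=B_i\A$. We have
\begin{equation}\label{eq:band}
(\A\psi)_m=\sum_{j=0}^Lc_{m,j}\psi_{m+j},\qquad c_{m+N,j}=Qc_{m,j}.
\end{equation}
The extreme coefficients are $c_{m,0}=\xi_m$ and $c_{m,L}=\eta_{m+|v|}$, where
\begin{equation}\label{eq:exp}
\xi_m=q^{m+d_{m+1,0}-d_{m,0}},\qquad
\eta_m=q^m\gamma_m\prod t_i^\circ=q^{m+d_{0,-m}-d_{0,-m-1}}\prod t_i^\circ.
\end{equation}

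Let $E_z$ be the space of sequences with $\psi_{m+N}=z\psi_m$. Any $N$
consecutive terms are coordinates on $E_z$. We call such a choice a
{\it window}, and use $(\psi_0,\ldots,\psi_{N-1})$ unless another is named.
The maps $B_i:E_z\to E_z$ and $\A:E_z\to E_{Qz}$ become polynomial matrices
$B_i(z)$ and $A(z)$, with
\begin{equation}\label{eq:lax}
T_i(A)(z)B_i(z)=B_i(Qz)A(z),\qquad \det B_i(z)=1-a_iz.
\end{equation}
Thus the hierarchy deforms the system $\Psi(Qz)=A(z)\Psi(z)$ by rational
gauge transformations. We call $A(z)$ the {\it Lax matrix} of $\rho$.

\begin{dfn}\rm
An $N\times N$ matrix $A(z)=A_0+\cdots+A_\nu z^\nu$ is {\it admissible} if
$A_0$ is upper triangular, $A_\nu$ is lower triangular, and
\[
\det A(z)=q^{N(N-1)/2}\prod_{i=1}^L(1-a_iz),\qquad
\dim\ker A(1/a_i)=\#\{j\mid a_j=a_i\}.
\]
\end{dfn}

The last condition says that $A(z)^{-1}$ has only simple poles.
The triangular form can always be reached by conjugation if $A_0$ or $A_\nu$
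is diagonalizable. A multiple zero of $\det A$ corresponds to several $t_i$
that differ by $N$th roots of unity.

\begin{thm}\label{thm:corr}
{\rm(i)} The Lax matrix of a regular similarity solution is admissible.

{\rm(ii)} Let $A(z)$ be admissible at $v=0$, where
$a_i/a_j\neq Q^k$ for all $k\neq0$. Then {\rm(\ref{eq:cas})} below defines a
similarity solution $\rho$, from which $A(z)$ can be recovered.
If $\rho$ is regular, $A(z)$ is its Lax matrix at $v=0$.
\end{thm}

\pf
(i) The triangularity follows from (\ref{eq:band}), and the determinant from
(\ref{eq:lax}) and $\gamma_0\cdots\gamma_{N-1}=1$.
Let $\chi^{(i)}$ span $\ker B_i$. It lies in $E_{1/a_i}$ and is killed by
$\A$. By Lemma~\ref{lemma:lax}, $B_{I\setminus\{j\}}$ kills $\chi^{(i)}$
exactly when $i\neq j$. So the $\chi^{(i)}$ are independent, and they form a
basis of the $L$-dimensional space $\ker\A$.

(ii) The matrix $A(z)$ comes from a unique operator $\A$ of the form
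(\ref{eq:band}), and $c_{m,0}c_{m,L}\neq0$. Choose a basis
$\chi^{(i,0)}\in E_{1/a_i}$ of $\ker\A$. By the assumption on $a_i/a_j$,
there are unique $\chi^{(i,k)}\in E_{Q^{-k}/a_i}$ with
$\A\chi^{(i,k)}=\chi^{(i,k-1)}$ for $k\geq1$. Here $\A$ and $a_i$ are always
taken at $v=0$. For $v\in\Z_{\geq0}^L$ put
\begin{equation}\label{eq:cas}
D_m(v)=\det\bigl(\chi^{(i,k)}_{m+j}\bigr),\qquad
\rho_m(v)=\frac{D_m(v)}{D^\circ_m(v)}.
\end{equation}
The rows are labelled by $(i,k)$ with $0\leq k<v_i$, and the columns by
$0\leq j<|v|$. The determinant $D_m^\circ$ is formed in the same way from the
vacuum operator $\A^\circ=q^m\prod(1+t_i^\circ\Lambda)$. Its rows are nonzero
multiples of the sequences $(-q^kt_i^\circ)^{-m}$, so it is a nonzero multiple
of a Vandermonde determinant. Replacing $m$ by $m+N$ multiplies $D_m$ and
$D_m^\circ$ by the same factor. Hence $\rho_{m+N}=\rho_m$.

With the new rows placed last, Jacobi's identity reads
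\[
T_i(D_m)T_j(D_{m+1})-T_j(D_m)T_i(D_{m+1})=T_{ij}(D_m)D_{m+1}.
\]
For $D^\circ$ these three products are in the ratio $t_i:t_j:(t_i-t_j)$.
This gives (\ref{eq:bil}).

In $D_m(v+\bs1)$, column operations replace the entry $\chi_{m+L+j}$ of each
row $\chi$ by $(\A\chi)_{m+j}/c_{m+j,L}$, for $0\leq j<|v|$. The matrix
becomes block triangular, so
\[
D_m(v+\bs1)=\frac{D_m(\bs1)D_m(v)}{c_{m,L}\cdots c_{m+|v|-1,L}}.
\]
Here $D_m(\bs1)\neq0$, since it is the Casorati determinant of a basis of
$\ker\A$. Put $\gamma_m=c_{m,L}/(q^m\prod t_i^\circ)$. The matrices of $\A$
and $\A^\circ$ have the same determinant, so $\gamma_0\cdots\gamma_{N-1}=1$.
Thus $\gamma_m=\beta_m/\beta_{m+1}$ with $\beta$ periodic. Dividing the last
formula by the one for $D^\circ$ gives (\ref{eq:sim}) with
$\alpha_m=\rho_m(\bs1)/\beta_m$. We extend $\rho$ to $\Z^L$ by (\ref{eq:sim}),
which multiplies all three terms of (\ref{eq:bil}) by the same factor.

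The values $\rho_m(e_i)$ determine $\ker\A$, and $\gamma_m$ determines
$c_{m,L}$. These data determine $\A$. If $\rho$ is regular, then
$B_i\chi^{(i,0)}=0$ at $v=0$, so $KB_I$ has the same kernel and leading
coefficient as $\A$.
\qed
\\

The Painlev\'e flows will be the shifts that preserve $|v|$.

\begin{lemma}\label{lemma:G}
Let $S,S'\subset I$ be disjoint and of equal size. Denote the shift
$\prod_{i\in S}T_i\prod_{j\in S'}T_j^{-1}$ by a bar, and put
$G(z)=\ol B_{S'}(z)^{-1}B_S(z)$. Then $\ol A(z)=G(Qz)A(z)G(z)^{-1}$.
In every window, $G(z)$ is finite and invertible at $z=0$ and $z=\infty$.
\end{lemma}

\pf
The formula follows from (\ref{eq:lax}), and each $B_i(0)$ is invertible.
The operator $\Lambda^{-|S|}B_S$ is a nonzero constant plus negative powers of
$\Lambda$ with periodic coefficients. Its matrix therefore tends to an
invertible lower triangular matrix as $z\to\infty$. The same holds for
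$\Lambda^{-|S|}\ol B_{S'}$.
\qed

\begin{remark}\rm\label{remark:gauge}
Multiply $\sigma_{m,n}$ by $c_mc'_{-n}$, with periodic nonzero constants
$c,c'$. Then $B_i$ becomes $T_i(D)B_iD^{-1}$, where $D$ is diagonal with
entries $c'_{m+|v|+1}/c'_{m+|v|}$, and $A$ is conjugated by $D$.
This affects neither the variables $f,g$ nor the nondegeneracy conditions
defined below.
\end{remark}

\section{Similarity reduction to $q$-$P(E_7)$}
\label{sect:e7}

A bar and an underbar denote one time step forward and backward.
Let $(\ol a,\ol b)=(Qa,b/Q)$, and take constants with
$Q\eta_{-1}\eta_0\eta_1\eta_2=a^2b^2\xi_0\xi_1\xi_2\xi_3$.
The equation $q$-$P(E_7)$ is
\begin{subequations}\label{eq:e7}
\begin{align}
\frac{(ag-bf)(ag-\ol b\,\ol f)}{(g-f)(g-\ol f)}
&=\frac1{a^2}\prod_{j=0}^3\frac{ag+\eta_{j-1}}{g-\xi_j},\label{eq:e7a}\\
\frac{(bf-ag)(bf-\ul a\,\ul g)}{(f-g)(f-\ul g)}
&=\frac1{b^2}\prod_{j=0}^3\frac{bf+\eta_{j-1}}{f-\xi_j}.\label{eq:e7b}
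\end{align}
\end{subequations}
Replacing $g$ by $1/g$ gives the standard form in \cite[Section~8.1]{kny}.
Its step is $Q^{-1}$, and its parameters are $\kappa_1=1/b$, $\kappa_2=1/a$
and the eight values $\xi_j$, $-1/\eta_{j-1}$.

Let $N=L=4$, and let $\rho$ be a regular similarity solution. Suppose that at
$v=0$
\[
t_1^4=t_2^4=a,\qquad t_3^4=t_4^4=b,\qquad a/b\notin Q^\Z.
\]
The time step is $T_1T_2T_3^{-1}T_4^{-1}$. Write $A(z)=X-zW=X(1-zZ)$.
By Theorem~\ref{thm:corr}\,(i), $Z$ is diagonalizable with eigenvalues
$a,a,b,b$.

Let $e={}^{\rm T}(0,0,0,1)$, and let $H$ be the space of row vectors that
annihilate $e$. Let $\varphi_0$ and $\varphi_1$ be the first rows of
$B_{\{3,4\}}(z)$ and $B_{\{1,2\}}(z)$. They are nonzero constant vectors in
$H$. They annihilate the $b$- and the $a$-eigenspace of $Z$, respectively, so
\begin{equation}\label{eq:Z}
\varphi_0Z=a\varphi_0,\qquad\varphi_1Z=b\varphi_1.
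\end{equation}
Since $W$ is lower triangular, $HW=H$. Hence $HX=HZ^{-1}$ contains
$\varphi_0$ and $\varphi_1$.

Assume that $\varphi_0Xe$ and $\varphi_1Xe$ are nonzero, and put
$w=\varphi_0Xe/\varphi_1Xe$. Then $H\cap HX$ is spanned by
$\varphi_0,\varphi_1$, and it contains $(\varphi_0-w\varphi_1)X$. Therefore
\begin{equation}\label{eq:cont}
\varphi_0(X-g)=w\varphi_1(X-f)
\end{equation}
for unique scalars $f,g$. As ratios in the line $\bigwedge^3(HX)$, they are
\begin{equation}\label{eq:fg}
f=\frac{\varphi_1X\wedge\varphi_0\wedge\varphi_0X}
{\varphi_1\wedge\varphi_0\wedge\varphi_0X},\qquad
g=\frac{\varphi_0X\wedge\varphi_1\wedge\varphi_1X}
{\varphi_0\wedge\varphi_1\wedge\varphi_1X}.
\end{equation}
These are rational expressions in the shifts of the $\sigma_{m,n}$.
We call $\rho$ {\it nondegenerate} if
$(\varphi_0Xe)(\varphi_1Xe)\neq0$ and $fg(f-g)(ag-bf)\neq0$ at all times.

\begin{thm}\label{thm:e7}
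If $\rho$ is nondegenerate, then {\rm(\ref{eq:fg})} solves {\rm(\ref{eq:e7})}
with the parameters {\rm(\ref{eq:exp})}. Every generic solution of
{\rm(\ref{eq:e7})} is of this form.
\end{thm}

\begin{example}\rm\label{ex:vac}
Let $\zeta=e^{\pi\sqrt{-1}/4}$, and consider the vacuum at
\begin{equation}\label{eq:t}
\bs t=(\zeta\theta_1,\zeta^{-1}\theta_1,\zeta\theta_2,\zeta^{-1}\theta_2),
\qquad a=-\theta_1^4,\quad b=-\theta_2^4.
\end{equation}
Identify row vectors with polynomials in $k$ modulo $k^4$, and put
$\pi(\theta)=1+\sqrt2\theta k+\theta^2k^2$. Then $\varphi_0=\pi(\theta_2)$,
$\varphi_1=\pi(\theta_1)$, and $X$ sends $p(k)$ to
$p(qk)\pi(\theta_1)\pi(\theta_2)$. Since $\pi(\theta)\pi(-\theta)\equiv1$,
relation (\ref{eq:cont}) becomes
$\pi(q\theta_2)-g\pi(-\theta_1)=w\bigl(\pi(q\theta_1)-f\pi(-\theta_2)\bigr)$.
Thus
\[
f=-q\theta_1/\theta_2,\qquad g=-q\theta_2/\theta_1.
\]
Also $\varphi_0Xe=\sqrt2(1+q)\theta_2(\theta_1+\theta_2)(\theta_1+q\theta_2)$,
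and $\varphi_1Xe$ is obtained by exchanging $\theta_1$ and $\theta_2$.
So the nondegeneracy conditions hold for generic $\theta_1/\theta_2$,
even at $q=1$.
\end{example}

The two products in (\ref{eq:e7a}) will come from the following lemma,
applied at $z=0$ and at $z=\infty$.

\begin{lemma}\label{lemma:char}
Let $X\in GL_4$. Suppose that row vectors $\varphi_0,\varphi_1,\varphi_2$ and
a column vector $\varepsilon$ satisfy {\rm(\ref{eq:cont})} and
\[
\varphi_1(X-g')=w'\varphi_2(X-f'),\qquad
\varphi_1\varepsilon=\varphi_2\varepsilon=\varphi_1X^{-1}\varepsilon=0,
\]
where $f'\neq0$ and $f'\neq g'$. Then
\[
\det(g-X)\,\varphi_0\varepsilon=-wg(g-f)(g-f')\,\varphi_1X\varepsilon.
\]
\end{lemma}

\pf
Put $p_j(x)=\varphi_j\,{\rm adj}(x-X)\,\varepsilon$. Multiplying the two
relations by ${\rm adj}(x-X)\varepsilon$ gives
\[
(x-g)p_0-\det(x-X)\varphi_0\varepsilon=w(x-f)p_1,\qquad
(x-g')p_1=w'(x-f')p_2.
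\]
The polynomial $p_1$ has degree at most two, and its coefficient of $x^2$ is
$\varphi_1X\varepsilon$. It vanishes at $0$, and at $f'$ by the second
identity. Hence $p_1=x(x-f')\varphi_1X\varepsilon$. Now put $x=g$ in the first
identity.
\qed
\\

For the converse part we need to know that $f$ and $g$ lose no information.

\begin{lemma}\label{lemma:uniq}
Under the nondegeneracy conditions, the pair $(X,W)$ is determined up to
conjugation by $f,g,a,b$ and the $\xi_j,\eta_j$.
\end{lemma}

\pf
Rescale $\varphi_1$ so that $w=1$. Put $\omega=\varphi_0-\varphi_1$ and
$\phi=\varphi_1W\in H$. Since $\phi Z^{-1}=\varphi_1X\notin H$, the vectors
$\varphi_0,\varphi_1,\phi$ form a basis of $H$, and $\phi Z\notin H$.
In the basis $\varphi_0,\varphi_1,\phi,\phi Z$, the matrix of $Z$ is known
from (\ref{eq:Z}) and $(Z-a)(Z-b)=0$.

We have $\omega W=ag\varphi_0-bf\varphi_1$ and $ag\neq bf$. So
$\omega,\omega W,\omega W^2$ are known and form a basis of $H$.
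The eigenvalues of $W$ on $H$ are $-\eta_0,-\eta_1,-\eta_2$, and the
Cayley--Hamilton theorem determines $W$ on $H$. Hence $X=WZ^{-1}$ is known
on $H$.

Next, $\omega X=g\varphi_0-f\varphi_1$ with $f\neq g$, so $\omega X^2\notin H$
and $\omega,\omega X,\omega X^2$ span $HX$. It follows that
$\omega X^{-1},\omega,\omega X,\omega X^2$ are known and form a basis.
The eigenvalues $\xi_j$ now determine $X$.
\qed
\\

\noindent{\it Proof of Theorem~\ref{thm:e7}.} \
Let $G=\ol B_{\{3,4\}}^{-1}B_{\{1,2\}}$, so that $\ol\varphi_0G=\varphi_1$.
Put $\varphi_2(z)=\ol\varphi_1G(z)$ and $\varepsilon(z)=G(z)^{-1}e$.
Multiply (\ref{eq:cont}) by $1-zZ$. Do the same at the next time, and
multiply that relation by $G(z)$. We get
\begin{equation}\label{eq:two}
\begin{aligned}
\varphi_0A-g(1-az)\varphi_0&=w\bigl(\varphi_1A-f(1-bz)\varphi_1\bigr),\\
\varphi_1A-\ol g(1-\ol az)\varphi_1
&=\ol w\bigl(\varphi_2(Qz)A-\ol f(1-\ol bz)\varphi_2(z)\bigr).
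\end{aligned}
\end{equation}
Clearly $\varphi_1\varepsilon(z)=\varphi_2(z)\varepsilon(z)=0$.
Since $\ol\varphi_0\in H\ol X$ and $\ol\varphi_0\ol W\in H$, we also have
\begin{gather*}
\varphi_1A(z)^{-1}\varepsilon(Qz)=\ol\varphi_0\ol A(z)^{-1}e
=\frac{\ol\varphi_0\ol X^{-1}e}{1-\ol az}=0,\\
\varphi_1A(z)\varepsilon(z)=\ol\varphi_0\ol A(z)e=\ol\varphi_0\ol Xe=:c\neq0.
\end{gather*}

These identities concern sequences and linear forms on them, so they hold in
any window. Near $z=\infty$ we use $(\psi_{-1},\psi_0,\psi_1,\psi_2)$.
There $A(z)=X^\flat-zW^\flat$, where $W^\flat$ is lower triangular with
diagonal $-\eta_{-1},\ldots,-\eta_2$. The forms
$\varphi_0,\varphi_1,\ol\varphi_1$ are still constant, and $e$ becomes
${}^{\rm T}(z^{-1},0,0,0)$. By Lemma~\ref{lemma:G}, $\varphi_2(z)$ has a
finite limit, and $z\varepsilon(z)$ has a finite limit $\varepsilon_\infty$.

The matrix $B_{\{1,2\}}(z)$ has determinant $(1-az)^2$ and corank two at
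$z=1/a$, so its inverse has a simple pole there. This is the only possible
pole of $\varphi_0\varepsilon(z)$, which vanishes at infinity. Hence
$\varphi_0\varepsilon(z)=c'/(1-az)$ for a constant $c'$.

Lemma~\ref{lemma:char} at $z=0$ gives
\[
c'\prod_{j=0}^3(g-\xi_j)=-cwg(g-f)(g-\ol f).
\]
Now divide (\ref{eq:two}) by $-z$ and let $z\to\infty$. The lemma applies to
$W^\flat$ and $\varepsilon_\infty$, with $ag,bf,\ol a\,\ol g,\ol b\,\ol f$ in
place of $g,f,g',f'$. Since $\varphi_0\varepsilon_\infty=-c'/a$ and
$\varphi_1W^\flat\varepsilon_\infty=-c$, it gives
\[
c'\prod_{j=0}^3(ag+\eta_{j-1})=-cwg\,a^2(ag-bf)(ag-\ol b\,\ol f).
\]
As $cwg\neq0$, eliminating $c'$ proves (\ref{eq:e7a}). Exchanging $\{1,2\}$
with $\{3,4\}$ exchanges $a$ with $b$ and $f$ with $g$, and reverses time.
This proves (\ref{eq:e7b}).

For the converse, take $\bs t^\circ$ as in (\ref{eq:t}). Consider the data
$q,\theta_1,\theta_2$, a matrix $U\in GL_4$, and $\xi_0,\ldots,\xi_3$ with
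product $q^6$. On a Zariski open set $\mathcal Y$ of these data,
$Z=U{\rm diag}(a,a,b,b)U^{-1}$ has a unique Gauss decomposition $X^{-1}W$
with $X$ upper triangular of diagonal $(\xi_j)$ and $W$ lower triangular.
Then $X-zW$ is admissible. Apply Theorem~\ref{thm:corr}\,(ii), with the
columns of $U$ as the $\chi^{(i,0)}$. Each $\rho_m(v)$, and each quantity in
the definition of nondegeneracy, is a rational function on the irreducible
variety $\mathcal Y$. None is identically zero, because $\mathcal Y$ contains
the vacuum of Example~\ref{ex:vac}. So generic data give a regular
nondegenerate solution.

For fixed $q,\theta_1,\theta_2$, the pairs $(X,W)$ form a variety of dimension
$8+3=11$. Map it to the eight-dimensional space of $(f,g,\xi_j,\eta_j)$, where
$\prod\xi_j$ and $\prod\eta_j$ are fixed. By Lemma~\ref{lemma:uniq}, two pairs
in a general fibre are conjugate. The conjugating matrix is both upper and
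lower triangular, since the $\xi_j$ are distinct and so are the $\eta_j$.
The general fibre thus has dimension at most three, and the map is dominant.
Finally, $\prod\xi_j=q^6$ is no restriction: (\ref{eq:e7}) is invariant under
a common rescaling of $f,g,\xi_j,\eta_j$, and we identify solutions related in
this way. So all generic parameters and initial values occur, and they
determine the solution.
\qed

\section{Similarity reduction to $q$-$P(E_8)$}
\label{sect:e8}

Let $(\ol h,\ol k)=(h/Q,Qk)$ and $U(u)=u^{-4}\prod_{j=1}^8(u-b_j)$, where the
constants $b_j$ satisfy $\prod b_j=Qh^2k^2$. The equation $q$-$P(E_8)$
\cite[Section~8.1]{kny} is
\begin{equation}\label{eq:e8}
\frac{\Phi(h/u)}{\Phi(u)}=\frac{U(h/u)}{U(u)}\quad(g=u+h/u),\qquad
\frac{\Theta(k/u)}{\Theta(u)}=\frac{U(k/u)}{U(u)}\quad(f=u+k/u),
\end{equation}
where
\[
\Phi(u)=(f-u-k/u)(\ol f-u-\ol k/u),\qquad
\Theta(u)=(g-u-h/u)(\ul g-u-\ul h/u).
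\]

Let $N=3$, $L=9$, and $a_i/a_j\notin Q^\Z$ for $i\neq j$.
The time step is $T_2T_3^{-1}$. Let $\rho$ be a regular similarity solution
that satisfies, at $v=0$,
\begin{equation}\label{eq:locus}
\begin{gathered}
\xi_0=\xi_1=\xi_2,\qquad\eta_0=\eta_1=\eta_2,\\
c_{0,1}=c_{0,2}=c_{1,1}=c_{1,8}=c_{2,7}=c_{2,8}=0.
\end{gathered}
\end{equation}
The first line is a choice of the degrees $d_{m,n}$, and the second restricts
the initial values. Together they say that $A_0$ and $A_3$ are scalar
matrices. By Lemma~\ref{lemma:G} this persists at all times, with the same
scalars. After dividing by $\xi_0$ we have
\begin{equation}\label{eq:cubic}
A(z)=1+A_1z+A_2z^2-\kappa z^3,\qquad\det A(z)=\prod_{j=1}^9(1-a_jz).
\end{equation}
In particular $\kappa^3=\prod a_j$. The parameters of (\ref{eq:e8}) will be
\begin{equation}\label{eq:par8}
h=\frac\kappa{a_2},\quad k=\frac\kappa{a_3},\quad
(b_1,\ldots,b_8)=\Bigl(Qa_1,\frac{\kappa}{a_2a_3},a_4,\ldots,a_9\Bigr).
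\end{equation}
Every parameter set arises, as one sees by taking $\kappa=hk/b_2$.

Let $Y_1,Y_2,Y_3$ be the first rows of $B_{\{2,3\}},B_{\{1,3\}},B_{\{1,2\}}$.
They do not depend on $z$. By Lemma~\ref{lemma:lax} they are, up to scalars,
the basis dual to the vectors $\chi^{(j)}\in\ker A(1/a_j)$, $j=1,2,3$. Hence
\begin{equation}\label{eq:R}
Y_iA(z)=\sum_{j=1}^3R_{ij}(z)(1-a_jz)Y_j,\qquad
R(z)=1+zC+z^2\,{\rm diag}(\kappa/a_j),
\end{equation}
with a matrix $C$ independent of $z$. When $C_{21}C_{31}\neq0$, define
\begin{equation}\label{eq:fg8}
f=\frac{C_{31}C_{23}}{C_{21}}-C_{33},\qquad
g=\frac{C_{21}C_{32}}{C_{31}}-C_{22},
\end{equation}
and put $\hat f(z)=1-fz+kz^2$ and $\hat g(z)=1-gz+hz^2$.
We call $\rho$ {\it nondegenerate} if, at all times, $C_{21}C_{31}\neq0$ and
$\hat f\hat g$ does not vanish at $1/a_1,1/a_2,1/a_3$.

\begin{lemma}\label{lemma:uniq8}
If $\hat f$ and $\hat g$ are coprime, then $f,g,\kappa$ and the $a_j$
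determine $A(z)$ up to conjugation.
\end{lemma}

\pf
Rescale the $Y_j$ so that $C_{21}=C_{31}=1$. The third row of $R$ minus the
second is then $(0,-\hat g,\hat f)$. Expanding $\det R$ gives
\[
\prod_{j=4}^9(1-a_jz)=R_{11}\hat f\hat g
+z\hat f\,(C_{32}R_{11}-C_{12}z)+z\hat g\,(C_{23}R_{11}-C_{13}z).
\]
Both brackets are combinations of $z$ and $1+\kappa z^2/a_1$. These two
polynomials are independent modulo $\hat g$ and modulo $\hat f$, because
$a_1\neq a_2,a_3$. Reducing modulo $\hat g$ and $\hat f$ thus determines both
brackets, and then $R_{11}$. This determines $C$.
\qed

\begin{thm}\label{thm:e8}
If $\rho$ is nondegenerate, then {\rm(\ref{eq:fg8})} solves {\rm(\ref{eq:e8})}
with the parameters {\rm(\ref{eq:par8})}. Every generic solution of
{\rm(\ref{eq:e8})} is of this form.
\end{thm}

\pf
Let $G=\ol B_3^{-1}B_2$, so that $\det G=(1-a_2z)/(1-\ol a_3z)$. Put
$\varphi_0=Y_2$, $\varphi_1=Y_3=\ol Y_2G$ and $\varphi_2=\ol Y_3G$.
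Write $\varphi'=\varphi(Qz)A(z)$ and $w=C_{21}/C_{31}$.
Eliminating $Y_1$ from (\ref{eq:R}) gives
\[
\varphi_0'-(1-a_2z)\hat g\,\varphi_0
=w\bigl(\varphi_1'-(1-a_3z)\hat f\,\varphi_1\bigr).
\]
The same relation with barred coefficients holds for $\varphi_1,\varphi_2$.
Let $[\ ,\ ,\ ]$ denote the determinant of three rows, and put
$\hat f_+=1-\ol fz+\ol kz^2$. The two relations imply
\begin{equation}\label{eq:det}
\begin{aligned}
{}[\varphi_0',\varphi_1',\varphi_2']
={}&(1-a_2z)\hat g\,[\varphi_0,\varphi_1',\varphi_2']\\
&-w(1-a_3z)(1-\ol a_3z)\hat f\hat f_+\,[\varphi_1,\varphi_1',\varphi_2].
\end{aligned}
\end{equation}

The function $[\varphi_0,\varphi_1,\varphi_2]$ is finite at infinity and has
at most a simple pole, at $1/\ol a_3$. It vanishes at $1/a_1$, where all three
rows annihilate $\chi^{(1)}$; for $\varphi_2$ this follows from
$\ol B_1G=T_1(G)B_1$. So it equals $c_1(1-a_1z)/(1-\ol a_3z)$ for a constant
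$c_1$, and
\[
[\varphi_0',\varphi_1',\varphi_2']=c_1(1-Qa_1z)\prod_{j\neq3}(1-a_jz).
\]
By (\ref{eq:R}) at the next time,
\[
[\varphi_1,\varphi_1',\varphi_2]=[\ol Y_2,\ol Y_2\ol A,\ol Y_3]\det G
=c_2\,\frac{z(1-a_1z)(1-a_2z)}{1-\ol a_3z},
\]
where $c_2\neq0$ because $\ol C_{21}\neq0$.

Evaluate (\ref{eq:det}) at a zero $z=1/u$ of $\hat g$. The row $\varphi_2'$ is
finite there, since its only possible pole is $1/a_3$. Cancel
$(1-a_1z)(1-a_2z)$, multiply by $u-b_2$, and use
$(u-a_3)(u-b_2)=u(g-a_3-b_2)$. The result is
\[
c_1U(u)=-wc_2(g-a_3-b_2)\,\Phi(u).
\]
Here $g-a_3-b_2=-a_3\hat g(1/a_3)\neq0$. The identity holds for both $u$ and
$h/u$, which proves the first equation of (\ref{eq:e8}). Exchanging the
indices $2$ and $3$ gives the second. Note that, apart from
$C_{21}C_{31}\neq0$, the first equation used only the condition on $\hat g$,
and the second only that on $\hat f$.

For the converse, consider the triples $(q,\bs t^\circ,A)$ that satisfy
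(\ref{eq:cubic}) with $\kappa=-\prod t_j^\circ$ and distinct nonzero $a_j$.
Here $q$ is any nonzero number. The projection to $(q,A)$ is \'etale, so the
triples form a smooth variety of dimension $20$. Each matrix $qA$ is
admissible. For small $\epsilon\neq0$ the variety contains a point $o$ with
\[
q=1,\qquad\prod(1+t_j^\circ x)=1+\epsilon x^4+x^9,\qquad
A(z)=1+\epsilon z\Lambda(z)+z^3,
\]
where $\Lambda(z)$ is the matrix of $\Lambda$ on $E_z$. Indeed, the roots of
this polynomial are simple and have distinct cubes. Let $\mathcal Y$ be the
component through $o$.

At $o$ the operators $\A$ and $\A^\circ$ in the proof of
Theorem~\ref{thm:corr} coincide. Near $o$, the span of
$\chi^{(i,0)},\ldots,\chi^{(i,n-1)}$ is the spectral subspace of $\Lambda^3$
in $\ker\A^n$ for the eigenvalues close to $1/a_i$. This subspace varies
holomorphically, and at $o$ it has the basis $m^j(-t_i^\circ)^{-m}$
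$(0\leq j<n)$. The same is true for $\A^\circ$. In (\ref{eq:cas}), use
holomorphic bases that reduce to this one at $o$. This changes $\rho_m(v)$ by
a factor independent of $m$, and does not change $u_{i,m}$. At $o$ both
determinants become the same nonzero confluent Vandermonde determinant.
Hence no $\rho_m(v)$ vanishes identically on $\mathcal Y$, and every
$u_{i,m}(v)$ is holomorphic at $o$ with value $1$.

At $o$ we therefore have, at all times,
\[
Y_2A(z)\chi^{(1)}=\epsilon t_1t_3z(z-1/a_1),\qquad
Y_3A(z)\chi^{(1)}=\epsilon t_1t_2z(z-1/a_1),
\]
where $\chi^{(1)}={}^{\rm T}(1,-t_1^{-1},t_1^{-2})$. So a generic point of
$\mathcal Y$ gives a regular solution with $C_{21}C_{31}\neq0$ at all times.

Since $C_{22}$ can be varied freely, $\hat f$ and $\hat g$ are coprime on a
dense open subset of $\mathcal Y$. There the fibres of the map to the
$12$-dimensional space of $(q,\bs t^\circ,f,g)$ have dimension at most $8$, by
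Lemma~\ref{lemma:uniq8}. The map is thus dominant, and all generic parameters
and initial values occur. The generic solution of (\ref{eq:e8}) with these
initial values satisfies the conditions on $\hat f$ and $\hat g$ at all times.
Applying the two equations alternately, we find by induction that it agrees
with (\ref{eq:fg8}).
\qed

\section{Algebraic solutions in terms of the universal character}
\label{sect:alg}

A {\it Maya diagram} is a set $M=\{m_1>m_2>\cdots\}\subset\Z$ that contains
all sufficiently negative integers. Its partition $\lambda(M)$ is defined by
requiring $m_i+i-\lambda_i$ to be independent of $i$. For $p\notin M$,
reordering the rows of (\ref{eq:uc}) gives
\begin{equation}\label{eq:sort}
s_{[(k,\lambda(M)),\mu]}
=(-1)^{\#\{x\in M\mid x>p\}}s_{[\lambda(M\cup\{p\}),\mu]}.
\end{equation}
Here $k=|\lambda(M\cup\{p\})|-|\lambda(M)|$, and $p-k$ depends only on $M$.
The same rule holds for the second partition.

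For $\bs n\in\Z^N$, let $\lambda(\bs n)$ be the partition of
$\bigcup_{i=1}^N(N\Z_{<n_i}+i)$. These partitions are the $N$-cores.
Put $\bs n(i)=\bs n+e_1+\cdots+e_i$ for $0\leq i\leq N$, and extend by
$\bs n(i+N)=\bs n(i)+\bs1$. Then $\lambda(\bs n(i))$ has period $N$ in $i$.
Passing from $\bs n(i-1)$ to $\bs n(i)$ adds one element to the Maya diagram,
and adds $Nn_i-|\bs n|$ to the size of the partition; see
\cite[Lemma~6.1]{t1}. Suffixes of $n_i$ are read modulo $N$.

\begin{thm}\label{thm:alg}
For $\bs m,\bs n\in\Z^4$, let
$\sigma_{i,j}=s_{[\lambda(\bs m(i)),\lambda(\bs n(j))]}(t_1,\ldots,t_4)$.
Evaluate {\rm(\ref{eq:fg})} at the point {\rm(\ref{eq:t})} with
$\theta_1=\theta$ and $\theta_2=\theta^{-1}$. Then $f$ and $g$ are
well-defined rational functions of $\theta$ and $q$. They solve $q$-$P(E_7)$
with $\ol\theta=q\theta$ and
\[
a=-\theta^4,\quad b=-\theta^{-4},\quad
\xi_j=q^{j+4m_{j+1}-|\bs m|},\quad\eta_j=q^{j-4n_{-j}+|\bs n|}.
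\]
\end{thm}

\pf
The signs from (\ref{eq:sort}) are the same in the three terms of
(\ref{eq:luc}), so $\sigma$ solves the hierarchy by Proposition~\ref{prop:uc}.
It satisfies (\ref{eq:red}) with
$d_{i,j}=|\lambda(\bs m(i))|-|\lambda(\bs n(j))|$, and (\ref{eq:exp}) gives
the stated parameters.

By Remark~\ref{remark:gauge} we may replace $s$ by $P$. At $q=1$ the orbit
collapses to a point, and (\ref{eq:limit}) shows that $\sigma_{i,j}$ has the
form $c_ic'_{-j}$. These constants are nonzero for generic $\theta$, since
$\sum t_i=\sum t_i^{-1}=\sqrt2(\theta+\theta^{-1})$. By
Remark~\ref{remark:gauge} and Example~\ref{ex:vac}, each rational function of
$(\theta,q)$ that regularity or nondegeneracy requires to be nonzero is
nonzero at $q=1$. So Theorem~\ref{thm:e7} applies for generic $(\theta,q)$,
and (\ref{eq:e7}) holds identically.
\qed

\begin{example}\rm
For $\bs m=\bs n=\bs0$ we get $(f,g)=(-q\theta^2,-q\theta^{-2})$ and
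$\xi_j=\eta_j=q^j$. Both sides of (\ref{eq:e7a}) equal $q^{-2}$.
The first special polynomials in $N$ variables are
\[
P_{[(1),\emptyset]}=\sum_it_i,\qquad
P_{[(1),(1)]}=q+(N-2)+q^{-1}+\sum_{i\neq j}\frac{t_i}{t_j}.
\]
The second has a negative coefficient when $N=1$, so some condition on $N$ is
needed in Theorem~\ref{thm:pos}. For $N=3$ and $\bs t=(a^{-1},b^{-1},ab)$, our
$P_{[\lambda,\mu]}$ is a monomial times the polynomial tabulated in
\cite[Section~6]{t1}.
\end{example}

\section{Verification of Theorem~\ref{thm:pos}}
\label{sect:ver}

We shall identify $P_{[\lambda,\mu]}$ with a specialized cluster variable.
In this section $q$ and $t_1,\ldots,t_N$ are indeterminates, and $\doteq$
means equality up to a Laurent monomial in them with coefficient one.
We write $P[M,M']=P_{[\lambda(M),\lambda(M')]}$.

\begin{lemma}\label{lemma:pl}
Let $p_1<p_2$ lie outside $M$. Put $M^j=M\cup\{p_j\}$ and
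$M^{12}=M\cup\{p_1,p_2\}$. Let $M''$ be $M'$ with one element added. Then
\begin{align*}
&P[M^2,M'']\,T_i(P[M^1,M'])-P[M^1,M'']\,T_i(P[M^2,M'])\\
&\qquad=(1-q^{p_2-p_1})\,t_i\,P[M^{12},M']\,T_i(P[M,M'']).
\end{align*}
\end{lemma}

\pf
Let $\lambda=\lambda(M)$ and $\mu=\lambda(M')$. Let $k_1,k_2,k'$ correspond to
the added elements as in (\ref{eq:sort}). In the matrix of
$s_{[(k_j,\lambda),(k',\mu)]}$, call the rows of $k'$ and $k_j$ $\bs r'$ and
$\bs r_j$. Let $[\bs a,\bs b]$ be the determinant with these two rows replaced
by $\bs a,\bs b$. Then
$[\bs r_2,\bs r_1]=s_{[(k_2-1,k_1,\lambda),\mu]}$.

Put $\bs r=(1,t_i,t_i^2,\ldots)$. Subtracting $t_i$ times each column from the
next and using (\ref{eq:h}), we find
\[
[\bs r,\bs r_j]=t_i^{l'}T_i(s_{[(k_j,\lambda),\mu]}),\qquad
[\bs r,\bs r']=-t_i^{l'+1}T_i(s_{[\lambda,(k',\mu)]}).
\]
Substitute these into the Pl\"ucker relation
\[
[\bs r,\bs r_1][\bs r',\bs r_2]-[\bs r,\bs r_2][\bs r',\bs r_1]
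+[\bs r,\bs r'][\bs r_2,\bs r_1]=0.
\]
The signs from (\ref{eq:sort}) agree in all three terms because $p_1<p_2$.
This is the required identity for $s$ in place of $P$, without the factor
$1-q^{p_2-p_1}$.

The hook lengths of $\lambda(M)$ are the differences $x-y$ with $x\in M$,
$y\notin M$ and $y<x$. So the hook lengths of $M^1$ and $M^2$ together are
those of $M$ and $M^{12}$, with one more equal to $p_2-p_1$.
This supplies the factor.
\qed
\\

Let $\pi$ be an element of the affine symmetric group, acting on $\Z$ with
$\pi(x+N)=\pi(x)+N$. It gives a chain of Maya diagrams $M_m=\pi(\Z_{\leq m})$,
and every $N$-core is $\lambda(M_0)$ for some $\pi$. Multiplying $\pi$ on the
right by a simple reflection changes $M_m$ for $m$ in one residue class, to
the other diagram between $M_{m-1}$ and $M_{m+1}$. We call this a
{\it reflection} of the chain.

Take two chains $M_m$ and $M'_n$, and extend the variables by $t_{r+N}=qt_r$.
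For $\bs p=(m,n,r)$ with $m+n+r=0$, put
\[
P(\bs p)=P[M_m,M'_n](t_{r+1},\ldots,t_{r+N};q),\qquad
Y(\bs p)=\frac{t_{r+1}}{t_r}\prod_{\bs\delta}
\frac{P(\bs p+\bs\delta)}{P(\bs p-\bs\delta)},
\]
where $\bs\delta$ runs over $(1,-1,0)$, $(-1,0,1)$, $(0,1,-1)$.
By homogeneity, $Y(\bs p)$ depends only on $\bs p$ modulo $N$, and so does
$P(\bs p)$ up to a power of $q$.

Let $\Gamma$ be the quiver on these $N^2$ classes with arrows
$\bs p+\bs\delta\to\bs p$. As $N\geq3$, it has no $2$-cycles. For fixed $m$,
the vertices $\bs p_r=(m,-m-r,r)$ form an induced cycle
$\bs p_r\to\bs p_{r+1}$. Its neighbours are
$\bs p_r^+=\bs p_r+(1,-1,0)$ and $\bs p_r^-=\bs p_r+(-1,0,1)$, attached by
$\bs p_{r+1}\to\bs p_r^\pm\to\bs p_r$. Put $Y_r=Y(\bs p_r)$ and
\[
F_r=1+Y_{r+1}+Y_{r+1}Y_{r+2}+\cdots+Y_{r+1}\cdots Y_{r+N-1}.
\]

\begin{lemma}\label{lemma:refl}
The reflection of the first chain at $m$ acts by
\begin{gather}
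\widetilde P(\bs p_r)\doteq
\frac{P(\bs p_r^+)P(\bs p_r^-)}{P(\bs p_{r+1})}F_r,\label{eq:rP}\\
\widetilde Y_r=\frac{F_{r-1}}{Y_{r+1}F_{r+1}},\qquad
\widetilde Y(\bs p_r^\pm)=Y(\bs p_r^\pm)\frac{Y_{r+1}F_{r+1}}{F_r},\label{eq:rY}
\end{gather}
and fixes all other $P$ and $Y$. A reflection of the second chain acts by the
same formulas on a cycle with fixed $n$, numbered along its arrows.
\end{lemma}

\pf
Let $M_m=M_{m-1}\cup\{p\}$ be replaced by $M_{m-1}\cup\{p'\}$. Put
\[
Z_r=\frac{\widetilde P(\bs p_r)}{P(\bs p_r)},\qquad
w_r=t_{r+1}\frac{P(\bs p_r^+)P(\bs p_r^-)}{P(\bs p_r)P(\bs p_{r+1})}.
\]
Since $P$ is symmetric, passing from $r$ to $r+1$ is the $q$-shift of
$t_{r+1}$. Lemma~\ref{lemma:pl} gives
$Z_r-Z_{r+1}=c(1-q^{p'-p})w_r$, where $c=1$ if $p<p'$ and $c=q^{p-p'}$
otherwise. Homogeneity gives $Z_{r+N}=q^{p'-p}Z_r$. Summing over a period and
using $w_r/w_{r-1}=Y_r$, we obtain
\[
Z_r=c(w_r+\cdots+w_{r+N-1})=cw_rF_r.
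\]
This is (\ref{eq:rP}). It also gives (\ref{eq:rY}), because
$\widetilde Y_r=Y_rZ_{r-1}/Z_{r+1}$ and
$\widetilde Y(\bs p_r^\pm)=Y(\bs p_r^\pm)Z_{r+1}/Z_r$.

For the second chain, invert $q$ and the $t_i$ and interchange $m$ and $n$.
The same computation applies, now with $w_r/w_{r-1}=Y_r^{-1}$. As
$w_{r+N}/w_r$ is a fixed power of $q$, it shows that $Z_r$ is a fixed power of
$q$ times
\[
w_{r-1}+\cdots+w_{r-N}=w_{r-1}(1+Y_{r-1}+\cdots+Y_{r-1}\cdots Y_{r-N+1}).
\]
On this cycle the arrows decrease $r$, so the formulas take the same form.
\qed
\\

We now use three known results on cluster algebras, for the quiver $\Gamma$
and coefficients in the tropical semifield on $t_1,\ldots,t_N,q$.

\begin{itemize}
\item[(a)] (Fomin--Zelevinsky \cite[Proposition~3.9]{fz}.)
For a seed with cluster variables $x_j$ and coefficients $y_j$, the quantities
$\hat y_j=y_j\prod_{i\to j}x_i/\prod_{j\to i}x_i$ mutate as a $Y$-seed.
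The exchange relation itself reads
$x_jx_j'\doteq(1+\hat y_j)\prod_{j\to i}x_i$.
\item[(b)] (Goncharov--Shen \cite[Section~7]{gs}, in the form of
Masuda--Okubo--Tsuda \cite[Section~3]{mot}.)
Let $1\to\cdots\to N\to1$ be an induced cycle, each of whose neighbours $e$ is
attached by one pair of arrows $r+1\to e\to r$. Mutate at $1,\ldots,N-1$,
transpose $N-1$ and $N$, and mutate at $N-1,\ldots,1$. This operation $R$
preserves the quiver and acts on $Y$-seeds by (\ref{eq:rY}).
\item[(c)] (Lee--Schiffler \cite{ls}.)
Every cluster variable of a skew-symmetric cluster algebra is a Laurent
polynomial in the initial cluster, whose coefficients are nonnegative integer
combinations of elements of the semifield.
\end{itemize}

\begin{lemma}\label{lemma:x}
The operation $R$ acts on cluster variables by {\rm(\ref{eq:rP})}, with $x$
and $\hat y$ in place of $P$ and $Y$.
\end{lemma}

\pf
Write $x_r=x(\bs p_r)$, $x_r^\pm=x(\bs p_r^\pm)$ and
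$S_j=1+\hat y_1+\cdots+\hat y_1\cdots\hat y_j$.
The first mutation gives $x_1'\doteq x_0^+x_0^-x_2S_1/x_1$.
For $2\leq j\leq N-1$, the mutation at $j-1$ reverses $j-1\to j$, cancels the
arrows $j\to\bs p_{j-1}^\pm$, and adds an arrow $N\to j$. It turns the
$\hat y$-variable at $j$ into $\hat y_1\cdots\hat y_j/S_{j-1}$. Hence
\[
x_j'\doteq\frac{x_{j-1}'x_{j+1}}{x_j}\,\frac{S_j}{S_{j-1}},
\]
except that the factor $x_N$ is absent for $j=N-1$, where the new arrow
cancels $N-1\to N$. Thus $x'_{N-1}\doteq x_0^+x_0^-S_{N-1}/x_1$.
The transposition moves this variable to the vertex $N$, which is not mutated
afterwards. This proves (\ref{eq:rP}) for $r=N$.

The quiver is preserved and only the cluster variables on the cycle change.
So the second formula of (\ref{eq:rY}) gives
\[
\frac{\widetilde x_{r+1}}{\widetilde x_r}\doteq
\frac{x_{r+1}}{x_r}\,\frac{\hat y_{r+1}F_{r+1}}{F_r},
\qquad\text{where}\quad
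\hat y_{r+1}\doteq\frac{x_rx_{r+1}^+x_{r+1}^-}{x_{r+2}x_r^+x_r^-}.
\]
This carries (\ref{eq:rP}) from $r$ to $r+1$.
\qed
\\

\noindent{\it Proof of Theorem~\ref{thm:pos}.} \
For the chains $M_m=M'_m=\Z_{\leq m}$ we have $P=1$ and $Y=t_{r+1}/t_r$.
Take the seed on $\Gamma$ with coefficients $t_{r+1}/t_r$, and specialize its
cluster variables to $1$. This is allowed in all the formulas above, since
they are subtraction-free. Initially $x(\bs p)=P(\bs p)$ and
$\hat y(\bs p)=Y(\bs p)$.

Accompany each reflection of either chain by the operation $R$ on the
corresponding cycle. By (a), (b) and Lemmas~\ref{lemma:refl} and
\ref{lemma:x}, the relations $x(\bs p)\doteq P(\bs p)$ and
$\hat y(\bs p)=Y(\bs p)$ persist. Any pair of $N$-cores is reached as
$(\lambda(M_0),\lambda(M_0'))$ after finitely many reflections. So
$P_{[\lambda,\mu]}=P(0,0,0)$ is a monomial times a specialized cluster
variable, and (c) completes the proof.
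\qed

\end{document}
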